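\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{eg}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Tang}{\mathrm{Tang}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title{Minimal and closed orbits of foliations on complex projective spaces}
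\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq2$. \textsc{Bedrouni} and \textsc{Mar\'in} proved that the foliations of degree $d$ on $\PP^2$ have exactly two $\mathrm{Aut}(\PP^2)$-orbits of minimal dimension, $\Orb(\F_1^d)$ and $\Orb(\F_2^d)$. We solve the same problem on $\PP^n$ for every $n$ and every codimension $q$, without assuming integrability. For $q=1$ the minimal dimension is $3n$ and two orbits attain it. For $q\geq2$ it is $q(n-q)+2n+q-1$ and a single orbit attains it. We classify all closed orbits when $q\geq2$, in terms of rational maps of $\PP^1$, and reduce the case $q=1$ to the plane. On the plane we determine the closed orbits of dimension $7$ and the closed orbits of foliations with non-degenerate singularities. We also show that the basins of attraction of $\F_1^d$ and $\F_2^d$ have codimension exactly $d-1$ and $d-3$ (the latter for $d\geq3$), and we prove two conjectures of \textsc{Bedrouni} and \textsc{Mar\'in}.
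\end{abstract}

\maketitle

\section*{Introduction}

\noindent Fix integers $n\geq2$, $1\leq q\leq n-1$ and $d\geq2$. We write $\DD_q(n,d)$ for the variety of holomorphic distributions of codimension $q$ and degree $d$ on $\PP^n=\PP^n_\C$. The foliations form a closed subset $\FF_q(n,d)$ of it, and $\FF(d):=\FF_1(2,d)=\DD_1(2,d)$. The group $\mathrm{Aut}(\PP^n)$ acts on these varieties by pull-back. The orbit and the isotropy group of $\F$ are denoted by $\Orb(\F)$ and $\Iso(\F)$. Closures are taken in $\DD_q(n,d)$, or equivalently in $\FF_q(n,d)$ when $\F$ is a foliation.

\noindent On the plane, \textsc{Cerveau}, \textsc{D\'eserti}, \textsc{Garba Belko} and \textsc{Meziani} \cite[Proposition~2.3]{CDGBM} showed that all orbits have dimension at least $6$. The orbits of dimension $6$ were found in \cite{CDGBM} for $d=2$ and in \cite{AR,BM19} for $d=3$. For arbitrary $d$, \textsc{Bedrouni} and \textsc{Mar\'in} \cite[Theorem~A]{BM} proved that there are exactly two. They are the orbits of the foliations $\F_1^d$ and $\F_2^d$ given, in suitable affine coordinates, by
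\[
\theta_1=x\dd y-y\dd x+y^d\dd y\qquad\text{and}\qquad\theta_2=\dd x+y^d\dd y.
\]

\noindent Our main result extends this theorem to all dimensions and codimensions. Let $\Rat_d$ be the variety of rational maps $r=f/g\colon\PP^1\to\PP^1$ of degree $d$, with $f,g$ coprime. For $q\geq2$ and $r\in\Rat_d$, let $\F_r\in\FF_q(n,d)$ be defined in the chart $x_0=1$ by
\[
\dd x_1\wedge\cdots\wedge\dd x_{q-1}\wedge\big(f(x_1)\,\dd x_q+g(x_1)\,\dd x_{q+1}\big).
\]
We put $\F_3^d:=\F_r$ for $r(z)=z^d$.

\begin{thmalph}\label{thm:A}
Let $\F\in\DD_q(n,d)$.
\begin{itemize}
\item[\texttt{1.}] If $q=1$, then $\dim\Orb(\F)\geq3n$. Equality holds if and only if $\F$ is the pull-back of $\F_1^d$ or $\F_2^d$ by a linear projection $\PP^n\dashrightarrow\PP^2$.
\item[\texttt{2.}] If $q\geq2$, then $\dim\Orb(\F)\geq q(n-q)+2n+q-1$. Equality holds if and only if $\F$ is linearly conjugated to $\F_3^d$.
\end{itemize}
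Thus there are exactly two orbits of minimal dimension in codimension one, and exactly one in each higher codimension. They are closed and consist of foliations.
\end{thmalph}

\noindent For example, a foliation by curves of degree $d$ on $\PP^n$, $n\geq3$, satisfies $\dim\Iso(\F)\leq(n-1)^2+2$. Up to conjugation, only the foliation defined by $x_0^d\frac{\partial}{\partial x_2}+x_1^d\frac{\partial}{\partial x_3}$ reaches this bound.

\noindent The proof describes all closed orbits, not only the smallest ones. Call two elements of $\Rat_d$ \textsl{equivalent} if they differ by \textsc{M\"obius} transformations of the source and of the target.

\begin{thmalph}\label{thm:B}
\texttt{1.} For $q\geq2$, the closed orbits in $\DD_q(n,d)$ are $\Orb(\F_3^d)$ and the orbits $\Orb(\F_r)$ where $r$ has no totally ramified point. The latter have dimension $q(n-q)+2n+q$. Moreover $\Orb(\F_r)=\Orb(\F_{r'})$ if and only if $r$ and $r'$ are equivalent.

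\noindent\texttt{2.} Linear pull-back induces a bijection from the closed orbits in $\FF(d)$ to the closed orbits in $\DD_1(n,d)$. It raises the dimension by $3(n-2)$.
\end{thmalph}

\noindent The case $n=2$ of Theorem~\ref{thm:A} is used in the proof and is not reproved. For $q=1$ we degenerate $\F$ onto the pull-back of a generic plane section. This is a known device: \textsc{da Costa}, \textsc{Lizarbe} and \textsc{Pereira} \cite[Proposition~2.1]{CLP} use it to show that $\FF_1(n,d)$ is connected. The new point for $q\geq2$ is that one can degenerate along a generic \emph{line} without creating a divisor of zeros.

\noindent Theorem~\ref{thm:B} leads back to the plane. Questions~1 and~2 of \cite{BM} ask whether a foliation $\F\in\FF(d)$ that degenerates onto $\F_i^d$ must satisfy the following condition $(\mathrm{C}_i)$; the terms are recalled in Section~\ref{sec:def}.
\begin{itemize}
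\item[$(\mathrm{C}_1)$] $\F$ has a quasi-radial singularity of order $d-1$, or is conjugated to $x\dd y-y\dd x+P(y)\dd y$ with $\deg P=d$ and $P(0)=0$.
\item[$(\mathrm{C}_2)$] $\F$ has an inflection point of order $d-1$, or is conjugated to $\dd x+P(y)\dd y$ with $\deg P=d$.
\end{itemize}
Both answers are negative for $d\geq4$ (Example~\ref{eg:questions}). They are positive when the isotropy group is infinite, and this determines the closure of every orbit of dimension $7$.

\begin{thmalph}\label{thm:C}
Let $\F\in\FF(d)$ with $\dim\Orb(\F)=7$. Then $\F$ degenerates onto $\F_i^d$ if and only if it satisfies $(\mathrm{C}_i)$. In particular, $\Orb(\F)$ is closed if and only if $\F$ satisfies neither $(\mathrm{C}_1)$ nor $(\mathrm{C}_2)$.
\end{thmalph}

\noindent Call a line \textsl{special} for $\F\in\FF(d)$ if it is invariant or has tangency order $d$ with $\F$ at some point. The basin of attraction $\BB(\G)$ is the set of $\F$ such that $\G\in\overline{\Orb(\F)}$. Theorems~C and~D of \cite{BM} give $\operatorname{codim}\BB(\F_1^d)\leq d-1$ and, for $d\geq3$, $\operatorname{codim}\BB(\F_2^d)\leq d-3$. We show that both are equalities.

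\begin{thmalph}\label{thm:D}
\texttt{1.} If $\F\in\FF(d)$ has no special line, then $\Orb(\F)$ is closed. The converse holds if all singularities of $\F$ are non-degenerate.

\noindent\texttt{2.} We have $\operatorname{codim}\BB(\F_1^d)=d-1$ and, for $d\geq3$, $\operatorname{codim}\BB(\F_2^d)=d-3$. For $d\geq4$, a generic element of $\FF(d)$ has a closed orbit.
\end{thmalph}

\noindent Finally, let $\F_0^d(\lambda)$, $\lambda\in\C^*$, be defined by $x\dd y-\lambda y\dd x+y^d\dd y$. Its orbit is shown to be closed in \cite{BM} for $3\leq d\leq5$ and for $\lambda=-\frac1{d-1}$, $d\geq3$. Computer calculations reported there cover $d\leq30$. The next result proves Conjectures~2 and~1 of \cite{BM}.

\begin{thmalph}\label{thm:E}
\texttt{1.} For all $d\geq3$ and $\lambda\in\C^*$, the orbit $\Orb(\F_0^d(\lambda))$ is closed in $\FF(d)$.

\noindent\texttt{2.} For every $d\geq6$ and every $\G\in\Orb(\F_2^d)$, there is a homogeneous cubic polynomial in the coefficients of a foliation that vanishes on all the orbits $\Orb(\F_0^d(\lambda))$ but not at $\G$.
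\end{thmalph}

\noindent One case of the classification of closed orbits is not settled here: plane foliations that have a finite isotropy group, a special line and a degenerate singularity. Example~\ref{eg:HM} shows that in this case closedness cannot be tested with one-parameter subgroups.

\section{Definitions and notation}\label{sec:def}

\subsection{Distributions and degenerations}
Let $V=\C^{n+1}$, with coordinates $x_0,\dots,x_n$ and radial vector field $\mathrm R$, and let $\Gamma=\PGL(V)$. Let $W$ be the space of $q$-forms $\Omega$ on $V$ whose coefficients are homogeneous polynomials of degree $d+1$ and which satisfy $i_{\mathrm R}\Omega=0$. Then $\DD_q(n,d)\subset\PP(W)$ is the locally closed set of classes $[\Omega]$ such that $\Omega_x$ is decomposable for all $x\in V$ and the zero locus of $\Omega$ has codimension at least $2$. By \textsc{Euler}'s formula, the map
\[
\Omega\longmapsto\Theta:=\frac{\dd\Omega}{d+q+1}
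\]
is an equivariant isomorphism from $W$ to the space of closed $(q+1)$-forms with homogeneous coefficients of degree $d$. Its inverse is $i_{\mathrm R}$.

We say that $\F$ \textsl{degenerates} onto $\G$ if $\G\in\overline{\Orb(\F)}\setminus\Orb(\F)$. In that case $\dim\Orb(\G)<\dim\Orb(\F)$. The dimension of a subset always means that of its \textsc{Zariski} closure.

Once weights are assigned to the coordinates, the \textsl{weight} of a monomial form is the sum of the weights of its factors, $\dd x_i$ having the weight of $x_i$. Under the corresponding one-parameter subgroup, the class of a form tends to the class of its part of lowest weight as $t\to0$, and of highest weight as $t\to\infty$.

\subsection{Foliations of the plane}
For $n=2$ we use coordinates $[x:y:z]$. In the chart $z=1$, the elements of $W$ are the forms
\[
\omega=A\,\dd x+B\,\dd y+C\,(x\dd y-y\dd x),\qquad \deg A,\deg B\leq d,\quad C\text{ homogeneous of degree }d.
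\]
If the coefficients of $\omega$ have degree less than $d$, or if $\omega=P(y)\dd y$, then $\Omega$ vanishes on a curve and $[\Omega]\notin\FF(d)$.

The restriction of $\Omega$ to a line $\ell$ with homogeneous coordinates $[\xi:\eta]$ is $T_\ell\cdot(\xi\dd\eta-\eta\dd\xi)$, where $T_\ell$ is a binary form of degree $d$. The line is invariant if and only if $T_\ell=0$. The \textsl{tangency order} $\Tang(\F,\ell,p)$ is the order of $T_\ell$ at $p\in\ell$. We call the flag $(p,\ell)$ \textsl{special} if $\Tang(\F,\ell,p)\geq d$. So a line is special exactly when it belongs to a special flag.

A singular point is \textsl{non-degenerate} if the linear part of a local vector field defining $\F$ is invertible. Let $(p,\ell)$ be a special flag with $\ell$ not invariant. The point $p$ is an \textsl{inflection point of order $d-1$} if it is regular. It is a \textsl{quasi-radial singularity of order $d-1$} if it is a non-degenerate singularity with two equal eigenvalues. These definitions agree with those of \cite{BM}.

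In coordinates where $p=(0,0)$ and $\ell=\{x=0\}$, the restriction of $\omega$ to $\ell$ is a nonzero multiple of $y^d\dd y$, and the $1$-jet of $\omega$ at $p$ has the form
\begin{equation}\label{eq:jet}
(c+\alpha y+\delta x)\,\dd x+\beta x\,\dd y.
\end{equation}
The point $p$ is singular if and only if $c=0$. The eigenvalues are then $\beta$ and $-\alpha$.

The foliations $\F_1^d$ and $\F_2^d$ each have the degenerate singular point $[1:0:0]$. It is the only singular point of $\F_2^d$, and more generally of $\dd x+P(y)\dd y$ with $\deg P=d$. The foliation $\F_1^d$ has one more singular point, the origin, where the eigenvalues are equal and nonzero.

\section{Description of the minimal orbits and of the closed orbits in $\DD_q(n,d)$}

We first define a linear subspace $M\subset W$ of models.

If $q=1$, let $M$ consist of the forms that involve only $x_0,x_1,x_2$. Then $M^\circ:=\PP(M)\cap\DD_1(n,d)$ is identified with $\FF(d)$. Put $H=\PGL_3(\C)$.

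If $q\geq2$, let $M$ consist of the forms $i_{\mathrm R}\Theta_{f,g}$, where $f,g\in\C[x_0,x_1]$ are homogeneous of degree $d$ and
\[
\Theta_{f,g}=\dd x_0\wedge\cdots\wedge\dd x_{q-1}\wedge(f\,\dd x_q+g\,\dd x_{q+1}).
\]
A common factor of $f$ and $g$ divides $i_{\mathrm R}\Theta_{f,g}$. If $f$ and $g$ are coprime, this form is decomposable, closed and nowhere zero in each of the charts $x_0=1$ and $x_1=1$. It then defines the foliation $\F_r$ with $r=f/g$. So $M^\circ:=\PP(M)\cap\DD_q(n,d)$ is identified with $\Rat_d$. Put $H=\PGL_2(\C)\times\PGL_2(\C)$, acting on the source and on the target.

\begin{pro}\label{pro:degeneration}
The closure of every orbit in $\DD_q(n,d)$ meets $M^\circ$.
\end{pro}

\begin{proof}
Let $[\Omega]\in\DD_q(n,d)$. Let $\mathcal B\subset V^{n+1}$ be the open set of bases $e=(e_0,\dots,e_n)$ of $V$. We use the coordinates dual to a generic $e\in\mathcal B$.

\step{1.} Assume $q\geq2$. Assign the weights
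\[
0\text{ to }x_0,x_1,\qquad1\text{ to }x_2,\dots,x_{q-1},\qquad2\text{ to }x_q,x_{q+1},\qquad3\text{ to }x_{q+2},\dots,x_n.
\]
Every monomial $(q+1)$-form has weight at least $q$. The part of weight $q$ of $\Theta$ is $\Theta_{f,g}$, where, for $x\in\langle e_0,e_1\rangle$,
\[
f(x)=\Theta_x(e_0,\dots,e_{q-1},e_q),\qquad g(x)=\Theta_x(e_0,\dots,e_{q-1},e_{q+1}).
\]
It suffices to show that $f$ and $g$ have no common zero on $\PP^1$ for generic $e$.

Let $Y\subset\mathcal B\times\PP^1$ be the set of $(e,[s_0:s_1])$ such that $f$ and $g$ vanish at $s_0e_0+s_1e_1$. Changing the basis $(e_0,e_1)$ of $\langle e_0,e_1\rangle$ multiplies the functions $f,g$ by a nonzero constant. Hence all fibres of $Y\to\PP^1$ are isomorphic to the fibre $Y_0$ over $[1:0]$. Since $\Omega=i_{\mathrm R}\Theta$,
\[
Y_0=\{e\in\mathcal B\mid L_e(e_q)=L_e(e_{q+1})=0\},\qquad\text{where } L_e:=\Omega_{e_0}(e_1,\dots,e_{q-1},\,\cdot\,)\in V^*.
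\]
This set is covered by three pieces, each of codimension at least $2$ in $\mathcal B$.
\begin{itemize}
\item[--] $\Omega_{e_0}=0$. This has codimension at least $2$ by the definition of $\DD_q(n,d)$.
\item[--] $\Omega_{e_0}=\phi_1\wedge\cdots\wedge\phi_q\neq0$ and $L_e=0$. Then the $q\times(q-1)$ matrix $(\phi_i(e_j))$ has rank at most $q-2$. For fixed $e_0$, this is a condition of codimension $2$ on $(e_1,\dots,e_{q-1})$.
\item[--] $L_e\neq0$. Then $e_q$ and $e_{q+1}$ each lie in a hyperplane determined by $e_0,\dots,e_{q-1}$.
\end{itemize}
Therefore $\dim Y\leq\dim\mathcal B-1$, and $Y$ does not dominate $\mathcal B$.

\step{2.} Assume $q=1$. Give weight $0$ to $x_0,x_1,x_2$ and weight $1$ to the other coordinates. The part of weight $0$ of $\Omega$ is the pull-back of its restriction to $\langle e_0,e_1,e_2\rangle$. Let $Y\subset\mathcal B\times\PP^2$ be the set of pairs formed by a basis and a zero of this restriction. As before, all fibres of $Y\to\PP^2$ are isomorphic to $\{e\mid\Omega_{e_0}(e_1)=\Omega_{e_0}(e_2)=0\}$, which has codimension at least $2$. So $\dim Y\leq\dim\mathcal B$. For generic $e$ the restriction thus has finitely many zeros in $\PP^2$, and it defines an element of $\FF(d)$.
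\end{proof}

\begin{rem}
Since $M^\circ$ is irreducible and consists of foliations, $\DD_q(n,d)$ and $\FF_q(n,d)$ are connected. For $\FF_1(n,d)$ this is \cite[Proposition~2.1]{CLP}.
\end{rem}

\begin{lem}\label{lem:induction}
Let $\F\in M^\circ$, and let $\overline{H\F}$ be the closure of its $H$-orbit in $M^\circ$. Then
\[
\Orb(\F)\cap M^\circ=H\F,\qquad\overline{\Orb(\F)}=\Gamma\cdot\overline{H\F},\qquad\dim\Orb(\F)=N+\dim H\F,
\]
where $N=3(n-2)$ if $q=1$, and $N=q(n-q)+2n+q-6$ if $q\geq2$. In particular, $\Orb(\F)$ is closed if and only if $H\F$ is closed in $M^\circ$.
\end{lem}

\begin{proof}
If $q=1$, let $\Pi\subset\Gamma$ be the stabilizer of $E=\langle x_0,x_1,x_2\rangle\subset V^*$. If $q\geq2$, let $\Pi$ be the stabilizer of the flag
\[
E_1=\langle x_0,x_1\rangle\ \subset\ E_2=\langle x_0,\dots,x_{q-1}\rangle\ \subset\ E_3=\langle x_0,\dots,x_{q+1}\rangle.
\]
The parabolic subgroup $\Pi$ preserves $\PP(M)$. It acts there through its surjection onto $H=\PGL(E)$, resp. $H=\PGL(E_1)\times\PGL(E_3/E_2)$. We have $\dim\Gamma/\Pi=N$: for $q\geq2$ this is the sum of the pairwise products of the block sizes $2$, $q-2$, $2$, $n-q-1$.

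We claim that these subspaces are intrinsically attached to each point of $M^\circ$. Let $q\geq2$. The coprime forms $f,g$ are linearly independent and are not powers of a single linear form. Hence:
\begin{itemize}
\item[--] $E_1$ is the annihilator of the space of $v\in V$ such that the directional derivative $\partial_v\Theta$ is zero;
\item[--] $E_2=\{\xi\in V^*\mid\dd\xi\wedge\Theta=0\}$;
\item[--] $E_3$ is the annihilator of $\{v\in V\mid i_v\Theta=0\}$.
\end{itemize}
For $q=1$, the space $E$ is the annihilator of $\{v\in V\mid i_v\Theta=0\}$. Otherwise we would have $\Theta=h\,\dd\xi\wedge\dd\eta$ with $\xi,\eta$ linear, and $\Omega$ would vanish on the hypersurface $h=0$.

Consequently, an element of $\Gamma$ that sends one point of $M^\circ$ into $M^\circ$ belongs to $\Pi$. This gives the first equality. It also shows that $\Iso(\F)\subset\Pi$, which gives the third.

Let $K$ be the closure of $H\F$ in $\PP(M)$. It is $\Pi$-stable and $\Gamma/\Pi$ is complete, so $\Gamma\cdot K$ is closed in $\PP(W)$. It is therefore the closure of $\Orb(\F)$ in $\PP(W)$. Intersecting with $\DD_q(n,d)$ gives the second equality.
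\end{proof}

\begin{lem}\label{lem:rat}
The $H$-orbit of $z^d$ in $\Rat_d$ has dimension $5$ and is closed. Every other orbit $Hr$ has dimension $6$, and is closed if and only if $r$ has no totally ramified point.
\end{lem}

\begin{proof}
Since $r$ is surjective, its stabilizer embeds in the \textsc{M\"obius} group of the source. There it preserves the set of critical points. By the \textsc{Riemann--Hurwitz} formula there are at least two critical points, and exactly two only when $r$ is equivalent to $z^d$. So the stabilizer is finite, except in that case, where it has dimension $1$. In particular the orbit of $z^d$ is closed, and it is the only orbit that can lie in the boundary of another one.

If $r$ has a totally ramified point, we may assume that $r(z)=z^d+O(z^{d+1})$. Then $t^{-d}r(tz)\to z^d$ in $\Rat_d$ as $t\to0$.

Conversely, suppose that $z^d\in\overline{Hr}\setminus Hr$. We use the following form of the \textsc{Hilbert--Mumford} theorem \cite[Theorem~1.4]{Kem}. If a reductive group acts on an affine variety and a closed invariant subset meets the closure of the orbit of $r$, then some one-parameter subgroup drives $r$ into that subset. The variety $\Rat_d$ is affine, being the complement of the resultant hypersurface in $\PP^{2d+1}$. So, in suitable coordinates on the source and the target, $t^{-m}r(t^az)$ converges to a map of degree $d$ not equivalent to $r$. Necessarily $a\neq0$, and we may assume $a>0$. Write $r(z)=cz^k(1+O(z))$ with $c\neq0$. A non-constant limit can only be $cz^k$. Hence $|k|=d$, and $r$ is totally ramified at $0$.
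\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\F\in\DD_q(n,d)$. By Proposition~\ref{pro:degeneration} there is $\G\in\overline{\Orb(\F)}\cap M^\circ$. By Lemma~\ref{lem:induction},
\[
\dim\Orb(\F)\geq\dim\Orb(\G)=N+\dim H\G,
\]
and equality holds only if $\Orb(\F)=\Orb(\G)$. For $q=1$ we have $\dim H\G\geq6$, with equality exactly when $\G$ is conjugated to $\F_1^d$ or $\F_2^d$ (\cite[Proposition~2.3]{CDGBM}, \cite[Theorem~A]{BM}). For $q\geq2$ we have $\dim H\G\geq5$, with equality exactly on the orbit of $z^d$ (Lemma~\ref{lem:rat}). Distinct $H$-orbits give distinct $\Gamma$-orbits, and an orbit of minimal dimension is closed. This proves Theorem~\ref{thm:A}.

If $\Orb(\F)$ is closed, then $\Orb(\F)=\Orb(\G)$. So Lemma~\ref{lem:induction} gives a bijection between the closed $H$-orbits in $M^\circ$ and the closed orbits in $\DD_q(n,d)$. Together with Lemma~\ref{lem:rat}, this proves Theorem~\ref{thm:B}.
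\end{proof}

\section{Degenerations of the foliations of $\FF(d)$ with orbits of dimension $7$}

From now on $n=2$. Consider the one-parameter subgroups
\[
S_1(t)=(t^dx,ty),\qquad S_2(t)=(t^{d+1}x,ty).
\]
The form $\theta_i$ has weight $d+1$ for $S_i$. Moreover $\theta_1$ is invariant under the maps $(x+sy,y)$, and $\theta_2$ under the maps $(x+s,y)$. So the two-dimensional \textsc{Lie} algebra of $\Iso(\F_i^d)$ is the sum of $\operatorname{Lie}S_i$ and a line on which $S_i$ acts with nonzero weight.

The next lemma shows that $(\mathrm C_i)$ describes exactly the degenerations along $S_i$. The scalings that prove sufficiency already appear in \cite[Section~3]{BM}.

\begin{lem}\label{lem:Ci}
A foliation $\F\in\FF(d)$ satisfies $(\mathrm C_i)$ if and only if there is $\F'\in\Orb(\F)$ such that $S_i(t)^*\F'\to\F_i^d$ as $t\to0$ or as $t\to\infty$.
\end{lem}

\begin{proof}
The convergence means that $\F'$ is defined by a form $\theta_i+\rho$, where the monomials of $\rho$ all have weight $>d+1$ or all have weight $<d+1$.

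For $S_2$, the monomials of weight at most $d+1$ are $\dd x$ and $y^j\dd y$ with $j\leq d$. In the first case the origin is an inflection point of order $d-1$, with tangent line $x=0$. In the second case $\theta_2+\rho=\dd x+P(y)\dd y$ with $\deg P=d$.

For $S_1$, the monomials of weight at most $d+1$ are $\dd x$, $y\dd x$, $x\dd y$ and $y^j\dd y$ with $j\leq d$. In the first case the origin is a quasi-radial singularity of order $d-1$, by \eqref{eq:jet}. In the second case $\theta_1+\rho=x\dd y-y\dd x+c\,\dd x+P(y)\dd y$ with $\deg P=d$, and a translation gives $c=P(0)=0$.

Conversely, consider any of the four situations listed in $(\mathrm C_1)$ and $(\mathrm C_2)$. Take coordinates as in \eqref{eq:jet}, or the given normal form. After rescaling $x$ and the form, we obtain $\theta_i+\rho$ with $\rho$ as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Sufficiency follows from Lemma~\ref{lem:Ci}. For necessity we study the action of $S=S_i$ near the boundary of the orbit, in the spirit of \textsc{Bia{\l}ynicki-Birula} \cite{BB}. Assume that $\F$ degenerates onto $\F_i^d$.

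\step{1.} Let $\nu\colon X\to\overline{\Orb(\F)}$ be the normalization. The action of $\Gamma$ lifts to $X$, and $\nu$ is an isomorphism over $\Orb(\F)$. The boundary of $\Orb(\F)$ is contained in $\Orb(\F_1^d)\cup\Orb(\F_2^d)$, and $\nu$ is finite. So the complement $\Delta$ of the open orbit in $X$ is a finite disjoint union of closed orbits of dimension $6$. The singular locus of $X$ is $\Gamma$-stable and has dimension at most $5$. It is therefore empty.

\step{2.} Choose $p\in\nu^{-1}(\F_i^d)$. Its stabilizer has finite index in $\Iso(\F_i^d)$, so it contains $S$ and has the same \textsc{Lie} algebra $\mathfrak h$. Near $p$, the set $\Delta$ is a smooth hypersurface with $\mathrm T_p\Delta\simeq\mathfrak{sl}_3/\mathfrak h$. The three weights of $S$ on $\C^3$ are distinct, so the zero weight space of $\mathfrak{sl}_3$ has dimension $2$. That of $\mathfrak h$ has dimension $1$. Hence that of $\mathrm T_p\Delta$ has dimension $1$.

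Linearize the action of the unit circle of $S$ at $p$. This gives holomorphic coordinates $u_1,\dots,u_7$ centred at $p$ in which $S$ acts locally by $u_k\mapsto t^{w_k}u_k$. We may choose them so that $\mathrm T_p\Delta=\{\dd u_7=0\}$. Exactly one of $w_1,\dots,w_6$ is then zero. Let $p'\neq p$ be a point of the $u_7$-axis close to $p$. It lies in the open orbit.

\step{3.} Suppose that $w_7=0$. Then $S$ fixes $p'$, and the zero weight space of $\mathrm T_{p'}X$ has dimension $2$. But the stabilizer of $p'$ has dimension $1$, so $\mathrm T_{p'}X\simeq\mathfrak{sl}_3/\operatorname{Lie}S$. The zero weight space of this quotient has dimension $1$, a contradiction.

Thus $w_7\neq0$, and $S(t)$ drives $p'$ to $p$ as $t\to0$ or as $t\to\infty$. Lemma~\ref{lem:Ci}, applied with $\F'=\nu(p')$, shows that $\F$ satisfies $(\mathrm C_i)$.
\end{proof}

\section{Special lines and the basins of attraction of $\F_1^d$ and $\F_2^d$}

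Let $\omega$ and $\omega'$ define elements of $\FF(d)$ in the chart $z=1$. We say that $(\omega,\omega')$ is \textsl{separated} by the integers $(a,b,m)$, where $a\geq b\geq0$ and $a>0$, if the following hold when $x$ and $y$ have weights $a$ and $b$:
\begin{itemize}
\item[--] all monomials of $\omega$ have weight $\geq m$, and all monomials of $\omega'$ have weight $\leq m$;
\item[--] the parts of weight $m$ of $\omega$ and $\omega'$ are equal.
\end{itemize}
The factorization of arcs in the next proof is the one used for the \textsc{Hilbert--Mumford} criterion \cite[Chapter~2, \S1]{MFK}. \textsc{Aluffi} and \textsc{Faber} \cite{AF} use it to study limits of plane curves.

\begin{lem}\label{lem:sep}
\textit{(i)} If $\F$ degenerates onto $\G$, then some conjugates of $\F$ and $\G$ are defined by a separated pair $(\omega,\omega')$.

\noindent\textit{(ii)} If $(\omega,\omega')$ is separated by $(a,b,m)$, then the flag $((0,0),\{x=0\})$ is special for $\omega$. If moreover $\{x=0\}$ is not invariant by $\omega$, then $b>0$ and $m=(d+1)b$.
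\end{lem}

\begin{proof}
\textit{(i)} There is $\varphi\in\mathrm{GL}_3(\C((t)))$ such that $\varphi(t)^*\F\to\G$. By the theory of elementary divisors we can write, up to a scalar, $\varphi=h_1\sigma h_2$. Here $h_1,h_2\in\mathrm{GL}_3(\C[[t]])$ and $\sigma=\mathrm{diag}(t^a,t^b,1)$ with $a\geq b\geq0$. Since $\G\notin\Orb(\F)$, we have $a>0$.

Let $\Omega$ define $\F$, and let $\omega_t$ be the affine expression of $h_1(t)^*\Omega$. Write $\sigma^*\omega_t=t^m\omega'_t$, with $\omega'_t$ regular and nonzero at $t=0$. Then $\omega=\omega_0$ and $\omega'=\omega'_0$ define conjugates of $\F$ and $\G$. The coefficients $c(t)$ and $c'(t)$ of a monomial of weight $w$ in $\omega_t$ and $\omega'_t$ are power series with $t^wc=t^mc'$. Hence the pair is separated by $(a,b,m)$.

\textit{(ii)} We may assume that $\{x=0\}$ is not invariant. Let $y^j\dd y$, with $j\leq d$, be any monomial occurring in the restriction of $\omega$ to this line. Then $m\leq(j+1)b$. If $b=0$, this forces $\omega'=P(y)\dd y$, which is excluded. So $b>0$. The form $\omega'$ contains a monomial whose coefficient has degree at least $d$, and such a monomial has weight at least $(d+1)b$. Therefore $(d+1)b\leq m\leq(j+1)b$. This gives $j=d$ and $m=(d+1)b$.
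\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\textbf{\textit{1.}} The first assertion follows from Lemma~\ref{lem:sep}. For the converse, let $\F$ have a special line $\ell$ and only non-degenerate singularities. It suffices to find in $\overline{\Orb(\F)}$ a foliation with a degenerate singularity.

Suppose that $\ell$ is not invariant, and use the notation of \eqref{eq:jet}, with $\omega|_\ell=y^d\dd y$. If $c\neq0$, the limit under $S_2$ as $t\to0$ is $c\,\dd x+y^d\dd y$. If $c=0$, then $\alpha\beta\neq0$ and the limit under $S_1$ is $\alpha y\dd x+\beta x\dd y+y^d\dd y$. Both limits belong to $\FF(d)$ and have a degenerate singularity at $[1:0:0]$.

Suppose that $\ell$ is invariant, and put it at infinity. Then $\omega=A\dd x+B\dd y$ has degree $d$. Let $A_d\dd x+B_d\dd y$ be its homogeneous part of degree $d$. In the chart $(x,y)=(1/v,u/v)$ the foliation is given by
\[
v\widehat B\,\dd u-(\widehat A+u\widehat B)\,\dd v,\qquad\widehat A=A_d(1,u)+O(v),\quad\widehat B=B_d(1,u)+O(v).
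\]
If $A_d$ and $B_d$ had a common zero on $\ell$, we could assume it to be $u=0$. The point $u=v=0$ would then be a degenerate singularity. So $A_d$ and $B_d$ are coprime, and $A_d\dd x+B_d\dd y$ defines an element of $\FF(d)$. It is a limit of $\F$ under homotheties, and its singularity at the origin is degenerate.

\step{2.} That a given flag be special imposes $d$ independent linear conditions on $\Omega$, and the flag variety has dimension $3$. So the foliations with a special line form a set of codimension at least $d-3$. This set contains $\BB(\F_2^d)$ and all non-closed orbits. With \cite[Theorem~D]{BM}, this proves the assertions on $\BB(\F_2^d)$ and on generic orbits.

By \cite[Theorem~C]{BM}, it remains to show that $\operatorname{codim}\BB(\F_1^d)\geq d-1$. The foliations with an invariant line form a set of codimension at least $(d+1)-2=d-1$. Let $\F\in\BB(\F_1^d)$ have no invariant line. Then $\F$ degenerates onto $\F_1^d$. Take $(\omega,\omega')$ as in Lemma~\ref{lem:sep}, so that $b>0$ and $m=(d+1)b$. We claim that the $1$-jet \eqref{eq:jet} of $\omega$ satisfies
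\begin{equation}\label{eq:cond}
c=0\qquad\text{and}\qquad\alpha\beta(\alpha+\beta)=0.
\end{equation}

If $c\neq0$, then $a\geq m$, so $\omega'=c'\dd x+P(y)\dd y$. This foliation has a single singular point and is not conjugated to $\F_1^d$. Hence $c=0$.

If $\alpha\beta\neq0$, then $a+b\geq m$, that is, $a\geq db$. If $a>db$, then $\omega'$ again has the form just excluded. So $a=db$ and
\[
\omega'=(\alpha y+c')\,\dd x+(\beta x+P(y))\,\dd y.
\]
This foliation has a non-degenerate singularity with eigenvalues $\beta$ and $-\alpha$. As it is conjugated to $\F_1^d$, we get $\alpha+\beta=0$. This proves \eqref{eq:cond}.

For a given flag, being special and satisfying \eqref{eq:cond} is a condition of codimension $d+2$. Letting the flag vary, we obtain a set of codimension at least $d-1$.
\end{proof}

The following example answers Questions~1 and~2 of \cite{BM} in the negative.

\begin{eg}\label{eg:questions}
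Let $d\geq4$, and let $\F$ be defined by $(x^d+y^d)\dd x+x^d\dd y+\rho$, where $\rho$ is a generic form with coefficients of degree at most $d-1$. By \cite[Theorem~3.21]{BM} and its proof, $\F$ degenerates onto both $\F_1^d$ and $\F_2^d$.

Let $\ell$ be a line other than the invariant line at infinity, with an affine parameter. The coefficient of degree $d$ of $T_\ell$ is independent of $\rho$, and its $d$ other coefficients are arbitrary. So a flag $(p,\ell)$ is special under $d$ conditions on $\rho$ if $p$ is an affine point, and under at least $d-1$ conditions if $p$ is at infinity. These flags depend on $3$ and $2$ parameters respectively. Hence the line at infinity is the only special line of $\F$.

Every foliation satisfying $(\mathrm C_1)$ or $(\mathrm C_2)$ has a non-invariant special line; for the two normal forms, take $y=1$. So $\F$ satisfies neither condition.
\end{eg}

In view of Lemma~\ref{lem:rat} and Theorems~\ref{thm:C} and~\ref{thm:D}, one might expect every non-closed orbit in $\FF(d)$ to be detected by a one-parameter subgroup. This is false.

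\begin{eg}\label{eg:HM}
Let $d\geq4$, and let $\F$ be defined by a generic form of type
\[
\omega=A\,\dd x+B\,\dd y+C\,(x\dd y-y\dd x),
\]
where $\deg A\leq d$, $A(0,0)=0$, and $B,C$ are homogeneous of degree $d$. This linear system contains $y\dd x+(x^d+y^d)\dd y$, so $\F\in\FF(d)$.

If $\ell$ misses the origin, $T_\ell$ is arbitrary as $\omega$ varies. If $\ell\neq\{x=0\}$ passes through the origin, $T_\ell$ is arbitrary among the binary forms vanishing there. Being special thus imposes $d$ conditions for a three-parameter family of flags in the first case. It imposes $d-1$ conditions for a one-parameter family of lines in the second. So $((0,0),\{x=0\})$ is the only special flag of $\F$, and $\F$ has no invariant line.

Write $A=\alpha y+\delta x+\cdots$, with $\alpha\neq0$. For $\varphi_t=(t+t^dx,\,ty)$ we have
\[
\lim_{t\to0}t^{-d-1}\varphi_t^*\omega=(\alpha y+\delta)\,\dd x+B(1,y)\,\dd y.
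\]
By genericity this form defines an element of $\FF(d)$. It leaves the line at infinity invariant, so $\Orb(\F)$ is not closed.

Suppose now that a nontrivial one-parameter subgroup has a limit in $\FF(d)$ when applied to $\F$. Diagonalize it, with weights $a\geq b\geq0$. Then $\omega$ and its part of lowest weight form a separated pair. By Lemma~\ref{lem:sep}, the new coordinates are adapted to the same flag, $b>0$, and the lowest weight is $(d+1)b$. In any such coordinates, \eqref{eq:jet} has $c=\beta=0$ and $\alpha\neq0$. Thus $a\geq db$, and the part of lowest weight is a combination of $y^d\dd y$ and $y\dd x$. It is divisible by $y$, a contradiction.
\end{eg}

\section{The family $\F_0^d(\lambda)$}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
\textbf{\textit{1.}} The foliation $\F_0^d(\lambda)$ is $S_1$-invariant, so its orbit has dimension at most $7$. Orbits of dimension $6$ are closed, and $\F_0^d(1)=\F_1^d$. By Theorem~\ref{thm:C}, it suffices to exclude $(\mathrm C_1)$ and $(\mathrm C_2)$ when $\lambda\neq1$.

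There are two singular points: the origin, with eigenvalues $1$ and $\lambda$, and the degenerate point $[1:0:0]$. A foliation satisfying $(\mathrm C_1)$ has a singularity with equal nonzero eigenvalues, so $(\mathrm C_1)$ fails. Since there are two singular points, $\F_0^d(\lambda)$ is not conjugated to $\dd x+P(y)\dd y$.

It remains to exclude inflection points of order $d-1$. The lines $y=0$ and $z=0$ are invariant. The other lines through $[1:0:0]$ are tangent to the foliation only at that singular point. On a line $x=x_0+sy$, the defining form restricts to
\[
\big(y^d+(1-\lambda)sy+x_0\big)\dd y.
\]
As $d\geq3$, this polynomial is a $d$-th power only if $s=x_0=0$. The tangency point is then the singular origin. So $(\mathrm C_2)$ fails.

\step{2.} Write $\Theta=i_Z(\dd x\wedge\dd y\wedge\dd z)$. The vector field $Z$ is homogeneous of degree $d$ and divergence-free. It depends linearly and $\mathrm{SL}_3$-equivariantly on $\Omega$. Up to scalars, $\F_0^d(\lambda)$ and $\F_2^d$ correspond to
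\[
Z_\lambda=y^d\partial_x+z^{d-1}(l_1x\partial_x+l_2y\partial_y+l_3z\partial_z)\qquad\text{and}\qquad Z_*=y^d\partial_x-z^d\partial_y,
\]
where the constants $l_j$ depend on $\lambda$.

We construct covariants by \textsc{Cayley}'s classical process. Let $u=(u_1,u_2,u_3)$ be a linear form on $\C^3$, and let $v_j=(x_j,y_j,z_j)$, $j=1,2,3$. Put
\[
K(Z)=\mathrm D^2(u\circ Z)_{v_1}\big(Z(v_2),Z(v_3)\big),\qquad D_{jk}=\det\big(u,\partial_{v_j},\partial_{v_k}\big),
\]
where $\mathrm D^2$ is the second differential. For $k\in\{0,2\}$ define
\[
\Phi_k(Z)=\Big(D_{12}\,D_{13}^{\,d-3-k}\,D_{23}^{\,k}\,K(Z)\Big)\Big|_{v_1=v_2=v_3=(x,y,z)}.
\]
The map $\Phi_k$ is cubic in $Z$ and $\mathrm{SL}_3$-equivariant. Its values are polynomials of degree $d-1$ in $u$ and $d+2$ in $(x,y,z)$. Since $d\geq6$, both $D_{12}$ and $D_{13}$ occur in it.

\step{2.1.} We show that $\Phi_k(Z_\lambda)$ is a multiple of $u_1^{d-1}y^2z^d$. Give $x,y,z$ the multidegrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and give $u_1,u_2,u_3$ the opposite ones. The two summands of $Z_\lambda$ have multidegrees $(-1,d,0)$ and $(0,0,d-1)$, and each $D_{jk}$ has multidegree $(-1,-1,-1)$. So the terms of $\Phi_k(Z_\lambda)$ that use the first summand $s$ times have multidegree
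\[
\big(-s,\ sd,\ (3-s)(d-1)\big)-(d-2)(1,1,1).
\]
For a nonzero term, the first entry is at least $-(d-1)$ and the third is at most $d+2$. This forces $s=1$. The multidegree is then $(-(d-1),2,d)$, and $u_1^{d-1}y^2z^d$ is the only possible monomial.

\step{2.2.} To find its coefficient, take $u=(1,0,0)$. Then $D_{jk}=\partial_{y_j}\partial_{z_k}-\partial_{z_j}\partial_{y_k}$, so we may first set $x_1=x_2=x_3=0$. This gives
\[
K(Z_\lambda)=d(d-1)\,l_2^2\,y_1^{d-2}\,y_2z_2^{d-1}\,y_3z_3^{d-1}+(d-1)\,l_1l_3\,z_1^{d-2}\big(y_2^dz_3^d+z_2^dy_3^d\big).
\]
The operator $D_{12}D_{13}$ kills the second term. The operator $D_{12}D_{13}^{d-3-k}$ sends the first term to a positive constant times $l_2^2\,y_1^k\,y_2z_2^{d-2}\,y_3z_3^{k+2}$. Moreover
\[
D_{23}^2\big(y_2z_2^{d-2}y_3z_3^4\big)=-8(d-2)z_2^{d-3}z_3^3.
\]
Hence $\Phi_k(Z_\lambda)=c_k\,l_2^2\,u_1^{d-1}y^2z^d$, where $c_0$ and $c_2$ are nonzero and independent of $\lambda$. The covariant $\Psi=c_2\Phi_0-c_0\Phi_2$ therefore vanishes at every $Z_\lambda$.

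\step{2.3.} For $u=(1,0,0)$ we have $K(Z_*)=d(d-1)y_1^{d-2}z_2^dz_3^d$, which is killed by $D_{23}$. At this value of $u$, $\Phi_2(Z_*)$ is thus zero, while $\Phi_0(Z_*)$ is a nonzero multiple of $z^{d+2}$. So $\Psi(Z_*)\neq0$.

By equivariance, $\Psi$ vanishes on all the orbits $\Orb(\F_0^d(\lambda))$ and at no point of $\Orb(\F_2^d)$. Any coefficient of $\Psi$ that is nonzero at $\G$ is a cubic polynomial with the required properties.
\end{proof}

\end{document}
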